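\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^3}
\newcommand{\Oe}{{\Omega_\eps}}
\newcommand{\Ke}{{\mathcal K_\eps}}
\newcommand{\Ae}{{\mathcal A_\eps}}
\newcommand{\Ie}{{\mathcal I_\eps}}
\newcommand{\Dt}{{\mathcal D_T}}
\newcommand{\Ce}{\mathcal C_\eps}
\newcommand{\Ee}{\mathscr E_\eps}
\newcommand{\cR}{\mathcal R_\eps}
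\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fr}{\mathfrak r}
\newcommand{\M}{\mathbf M}
\newcommand{\B}{\mathbf B}
\newcommand{\I}{\mathsf I}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\vu}{\bm u}
\newcommand{\vv}{\bm v}
\newcommand{\vw}{\bm w}
\newcommand{\vz}{\bm z}
\newcommand{\vf}{\bm f}
\newcommand{\vc}{\bm c}
\newcommand{\vq}{\bm q}
\newcommand{\ve}{\bm e}
\newcommand{\vU}{\bm U}
\newcommand{\vZ}{\bm Z}
\newcommand{\vpsi}{\bm\psi}
\newcommand{\weak}{\rightharpoonup}
\allowdisplaybreaks
\title{\Large\bfseries The optimal rate and the first correction in the critical homogenization of the Navier--Stokes--Cahn--Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}

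\begin{abstract}
Pan and Wang proved that weak solutions of the three-dimensional Navier--Stokes--Cahn--Hilliard (NSCH) system outside an $\eps$-periodic array of obstacles of size $\eps^3$ converge, along subsequences, to a solution of an NSCH system with the Brinkman force $\nu(\phi)\B\vu$. We determine the exact order of this convergence. If the viscosity has a Lipschitz derivative, then every finite-energy weak solution with matching data stays within $O(\eps^2)$ of the effective solution for as long as the latter is strong. The error is measured in $L^\infty_tL^2_x$ for the velocity, $L^\infty_tH^1_x$ for the phase and $L^2_tH^1_x$ for the chemical potential, in bounded domains and on the torus. For $C^2$ viscosity and $C^1$ mobility we identify the term of order $\eps^2$. It consists of a periodic Stokeslet and of the linear response to an additional resistance $c_*\nu(\phi)\B^2\vu$, where $c_*$ is Hasimoto's lattice constant. Part of the analysis needs no regularity of the limit: for finite-energy data and on every time interval, the microscopic solutions satisfy the effective equations up to a defect of exact order $\eps^2$, and a rate $o(\eps^2)$ is impossible unless the limiting velocity vanishes.
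\end{abstract}
\noindent\textbf{Keywords.} Quantitative homogenization; Navier--Stokes--Cahn--Hilliard system; Brinkman law; Optimal rate; Relative energy.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 35B27, 76M50, 35Q30, 35C20.

\section{Introduction}
This paper concerns the accuracy of the Brinkman approximation for a binary mixture flowing past many small obstacles. Let $\Omega$ be a bounded $C^3$ domain in $\R^3$ or the unit torus, and let $\Oe$ be what remains after an obstacle of size $a_\eps\sim\eps^3$ is placed in each cell of a cubic lattice of period $\eps$. In $(0,T)\times\Oe$, the velocity $\vu_\eps$, pressure $p_\eps$, phase $\phi_\eps$ and chemical potential $\mu_\eps$ solve
\begin{equation}\label{eq:micro}
\left\{\begin{aligned}
\partial_t\vu_\eps+\Div(\vu_\eps\otimes\vu_\eps)-\Div(2\nu(\phi_\eps)D\vu_\eps)+\nabla p_\eps&=\vf_\eps-\lambda_\eps\phi_\eps\nabla\mu_\eps,\\
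\Div\vu_\eps&=0,\\
\partial_t\phi_\eps+\Div(\phi_\eps\vu_\eps)&=\Div(m(\phi_\eps)\nabla\mu_\eps),\\
\mu_\eps&=-\Delta\phi_\eps+F'(\phi_\eps),
\end{aligned}\right.
\end{equation}
with $\vu_\eps=0$ and $\partial_n\phi_\eps=\partial_n\mu_\eps=0$ on $\partial\Oe$. Here $D$ is the symmetric gradient, $\nu$ the viscosity, $m$ the mobility and $F$ the quartic double well.

For a single fluid, obstacles of this size produce a zeroth-order friction term; see Allaire \cite{Allaire} for steady flow and Feireisl, Namlyeyeva and Ne\v casov\'a \cite{FNN} for unsteady flow. For \eqref{eq:micro}, smaller obstacles disappear in the limit \cite{LPW}. The critical case is due to Pan and Wang \cite[Theorem~2.5]{PW}. They show that subsequences of weak solutions converge to a weak solution of the NSCH system with the extra force $\nu(\phi)\B\vu$, where $\B$ is a multiple of the Stokes capacity of the obstacle. Their proof uses compactness and gives no rate.

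The error bounds that we know of for related periodic flow problems at the critical size are of first order. For the steady Stokes system, Allaire \cite{Allaire} and Jing, Lu and Prange \cite{JLP} obtain $O(\eps)$ when the limit lies in $W^{2,\infty}$. For a non-homogeneous fluid with temperature-dependent viscosity, Pan and Wang \cite{PWq} obtain $O(\eps)$ when the limiting velocity lies in $W^{1,\infty}_tW^{2,\infty}_x$, and leave open whether this rate is optimal. Quantitative results in other settings include \cite{Hofer}, on vanishing viscosity, and \cite{HJ}, on random obstacles. On the other hand, Hasimoto's drag formula \cite{Hasimoto} for uniform flow through a cubic array of spheres contains a relative correction of order $a_\eps/\eps\sim\eps^2$; see also \cite{FJ} for higher-order models of steady periodic Stokes flow. This suggests that the true order is $\eps^2$.

We prove that this is so for \eqref{eq:micro}. Theorem~\ref{thm:rate} gives the bound $O(\eps^2)$ throughout the lifespan of a strong effective solution. The velocity is only required to lie in $L^2_tH^2_x\cap H^1_tL^2_x$, and such a solution exists locally for $H^1$ initial velocity and $H^3$ initial phase. Theorem~\ref{thm:expansion} identifies the leading error. Theorem~\ref{thm:weak} applies to all finite-energy data and all times. It computes the defect of the microscopic solution in the effective equations and excludes any rate better than $\eps^2$.

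\paragraph{Key innovations and difficulties.}
A corrector confined to disjoint cells leaves an oscillating force of size one, whose $H^{-1}$ norm is of order $\eps$. We start from the corrector of \cite[Section~4]{PW} and add a smooth solenoidal tail, cut out of the periodic Stokeslet, so that the forces of neighboring cells overlap and form an even partition of unity. The residual then becomes a second-order quadrature error, also for variable viscosity. The value of the tail at the obstacle accounts for Hasimoto's constant. Because the corrector uses local averages instead of point values, it acts on $L^2$ fields such as $\partial_t\vu$.

The phase causes two further difficulties. First, the coefficient $\nu(\phi_\eps)$ is not known to be uniformly regular near the obstacles. We show that $\phi_\eps$ is within $O(\eps^3)$ of a function bounded in $L^2_tH^3_x$, and absorb the difference by the Hardy multiplier estimate of \cite{PW}. Second, the effective phase violates the Neumann condition on the obstacles. We repair this by an elliptic projection, as in finite element analysis \cite{Wheeler}, after smoothing at the length $\eps^2$. The comparison itself uses a relative energy, as in \cite{BEHL} for the Cahn--Hilliard equation and in \cite{Hofer,PWq} for perforated domains.

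\paragraph{Outline of the paper.}
Section~\ref{sec:prelim} contains the setting and the results. Section~\ref{sec:phase} treats the scalar estimates and Section~\ref{sec:corr} the corrector. Theorems~\ref{thm:weak}, \ref{thm:rate} and \ref{thm:expansion} are proved in Sections~\ref{sec:defect}, \ref{sec:rate} and \ref{sec:expansion}, in that order. Appendix~\ref{app} constructs strong effective solutions.

\section{Preliminaries and main results}\label{sec:prelim}
\subsection{Geometry and function spaces}
Let $\Omega$ be a bounded connected $C^3$ domain or $\T=\R^3/\Z^3$. In the second case we take $1/\eps\in\mathbb N$, count lattice points modulo the period, and disregard all statements about $\partial\Omega$. Put $\Dt=(0,T)\times\Omega$. The reference obstacle $K\subset B(0,1/8)$ is the closure of a $C^3$ domain that contains $0$ and has connected exterior. We assume
\[
a=a_\eps=\beta_\eps\eps^3,\qquad 0<\beta_\eps\to\beta\in[0,\infty),\qquad\text{and put }\eta=a/\eps .
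\]
With $x_k=\eps k$, $Q_k=x_k+\eps(-\frac12,\frac12)^3$ and $\Ie=\{k\in\Z^3:\overline{Q_k}\subset\Omega\}$, set
\[
\Ke=\bigcup_{k\in\Ie}(x_k+aK),\quad \Oe=\Omega\setminus\Ke,\quad
\Ae=\bigcup_{k\in\Ie}B(x_k,a),\quad \Omega'_\eps=\bigcup_{k\in\Ie}\overline{Q_k}.
\]
This includes the geometry of \cite{PW}, our $\eps$ being the cell size there. We write $r(x)=\operatorname{dist}(x,\eps\Z^3)$. Note that $|\Ae|\le C\eps^6$.

The spaces $\cV$ and $\cV_\eps$ consist of the solenoidal $H^1$ fields on $\Omega$ and $\Oe$ with zero boundary trace, and $\cH,\cH_\eps$ are their $L^2$ closures. Vector fields on $\Oe$ are extended by zero, so $\cV_\eps\subset\cV$. On $\cV$ one has $2\|D\vv\|_2^2=\|\nabla\vv\|_2^2$. We let $\mathcal S_T$ be the set of smooth solenoidal fields with compact support in $[0,T)\times\Omega$.

Throughout, $\eps$ is small. The symbol $\lesssim$ hides constants that do not depend on $\eps$ or on the choice of the microscopic solution.

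\subsection{Constitutive assumptions and scalar extension}
As in \cite{PW}, $F(s)=\frac14(s^2-1)^2$, the functions $\nu$ and $m$ are bounded above and below by positive constants, $\nu\in C^1(\R)$ has a bounded derivative, and $m$ is Lipschitz. Define
\[
\omega(\eps)=\sup_{|s-s'|\le\eps}|\nu'(s)-\nu'(s')|,\qquad \delta_\eps=\eps^2+\eps\,\omega(\eps).
\]
Thus $\delta_\eps\lesssim\eps$ always, and $\delta_\eps\lesssim\eps^2$ if $\nu'$ is Lipschitz. For the exact asymptotics we shall assume
\begin{equation}\label{eq:S}
\beta_\eps=\beta>0,\qquad \nu\in C^2(\R),\qquad \|\nu''\|_\infty<\infty .
\end{equation}

Let $\Ee:H^1(\Oe)\to H^1(\Omega)$ be the extension operator of \cite[Section~2.3]{PW}, built from a reference extension that is bounded on both $L^2$ and $H^1$. By scaling, $\Ee$ is then uniformly bounded in $L^2$. It is shown there that $\Ee$ is uniformly bounded in $H^1$, that the Sobolev and Poincar\'e--Wirtinger inequalities hold on $\Oe$ with uniform constants, and that
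\begin{equation}\label{eq:ext}
\|\Ee(z|_\Oe)-z\|_{H^1(\Omega)}\lesssim\|\nabla z\|_{L^2(\Ae)},\qquad z\in H^1(\Omega).
\end{equation}
On $\Omega$, the symbols $\phi_\eps,\mu_\eps,\phi_\eps^0$ always denote the extensions by $\Ee$.

\subsection{Weak and strong solutions}
Given a domain $O$, a matrix $\mathbf R$, data $(\vu^0,\phi^0,\vf,\lambda)$ and a triple $(\vu,\phi,\mu)$, consider the linear forms
\begin{equation}\label{eq:forms}
\begin{aligned}
\fD^1(\vpsi)&=\int_0^T\!\!\int_O\Big(-\vu\cdot\partial_t\vpsi-(\vu\otimes\vu):\nabla\vpsi+2\nu(\phi)D\vu:D\vpsi\\
&\hspace{22mm}+\big(\nu(\phi)\mathbf R\vu-\vf+\lambda\phi\nabla\mu\big)\cdot\vpsi\Big)-\int_O\vu^0\cdot\vpsi(0),\\
\fD^2(z)&=\int_0^T\!\!\int_O\Big(-\phi\,\partial_tz-(\phi\vu-m(\phi)\nabla\mu)\cdot\nabla z\Big)-\int_O\phi^0z(0),\\
\fD^3(z)&=\int_0^T\!\!\int_O\Big((\mu-F'(\phi))z-\nabla\phi\cdot\nabla z\Big).
\end{aligned}
\end{equation}
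The tests in $\fD^1$ and $\fD^2$ are $C^1$ in time and vanish at $T$. Those in $\fD^3$ are $L^2$ in time. Let $\mathcal F_O(\phi)=\int_O(\frac12|\nabla\phi|^2+F(\phi))$.

\begin{definition}[Finite-energy weak solution, {\cite[Definition~2.2]{PW}}]\label{def:weak}
A finite-energy weak solution of \eqref{eq:micro} is a triple with
\begin{gather*}
\vu_\eps\in C_w([0,T];\cH_\eps)\cap L^2(0,T;\cV_\eps),\qquad \partial_t\vu_\eps\in L^{4/3}(0,T;\cV_\eps'),\\
\phi_\eps\in L^\infty(0,T;H^1(\Oe))\cap H^1(0,T;H^1(\Oe)'),\qquad\mu_\eps\in L^2(0,T;H^1(\Oe)),
\end{gather*}
that has the following two properties. The forms \eqref{eq:forms}, with $O=\Oe$, $\mathbf R=0$ and data $(\vu^0_\eps,\phi^0_\eps,\vf_\eps,\lambda_\eps)$, vanish on tests with values in $\cV_\eps$ and $H^1(\Oe)$. For almost every $t$,
\begin{equation}\label{eq:energy}
\Big[\tfrac12\|\vu_\eps\|_2^2+\lambda_\eps\mathcal F_\Oe(\phi_\eps)\Big]_0^t
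+\int_0^t\!\!\int_\Oe\big(2\nu(\phi_\eps)|D\vu_\eps|^2+\lambda_\eps m(\phi_\eps)|\nabla\mu_\eps|^2\big)
\le\int_0^t\!\!\int_\Oe\vf_\eps\cdot\vu_\eps .
\end{equation}
\end{definition}

Such solutions exist by \cite[Proposition~A.1]{PW}. We always assume that $\vu_\eps^0\in\cH_\eps$ and
\begin{equation}\label{eq:data}
\vu_\eps^0\to\vu^0\text{ in }\cH,\quad\phi_\eps^0\to\phi^0\text{ in }H^1(\Omega),\quad
\vf_\eps\to\vf\text{ in }L^2(\Dt),\quad\lambda_\eps\to\lambda>0 .
\end{equation}
Then \eqref{eq:energy} and the identity $\int_\Oe\mu_\eps=\int_\Oe F'(\phi_\eps)$ give
\begin{equation}\label{eq:bounds}
\|\vu_\eps\|_{L^\infty_tL^2_x}+\|\vu_\eps\|_{L^2_tH^1_x}+\|\phi_\eps\|_{L^\infty_tH^1_x}+\|\mu_\eps\|_{L^2_tH^1_x}\lesssim1 .
\end{equation}

Let $(h,\pi)$ be the decaying matrix solution of $-\Delta h+\nabla\pi=0$, $\Div h=0$ outside $K$, with $h=\I$ on $K$. Operators act on matrix fields column by column, and the corresponding pressures are row vectors. The capacity matrix $\M_{ij}=\int 2Dh^i:Dh^j$ is symmetric and positive definite. With $\B=\beta\M$, the effective system is
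\begin{equation}\label{eq:limit}
\left\{\begin{aligned}
\partial_t\vu+\Div(\vu\otimes\vu)-\Div(2\nu(\phi)D\vu)+\nu(\phi)\B\vu+\nabla p&=\vf-\lambda\phi\nabla\mu,\qquad\Div\vu=0,\\
\partial_t\phi+\Div(\phi\vu)=\Div(m(\phi)\nabla\mu),\qquad\mu&=-\Delta\phi+F'(\phi).
\end{aligned}\right.
\end{equation}
Its weak solutions are defined in the same way, with $O=\Omega$, $\mathbf R=\B$ and the additional dissipation $\nu(\phi)\B\vu\cdot\vu$. For $\beta_\eps=\beta>0$, \cite[Theorem~2.5]{PW} provides a subsequence and a weak solution of \eqref{eq:limit} such that
\begin{equation}\label{eq:PW}
\vu_\eps\to\vu\text{ in }L^2(\Dt),\qquad\phi_\eps\to\phi\text{ in }L^2_tH^1_x\cap C_tL^2_x,\qquad\mu_\eps\weak\mu\text{ in }L^2_tH^1_x .
\end{equation}

\begin{definition}[Strong solution]
A weak solution of \eqref{eq:limit} is strong on $[0,T]$ if
\[
\vu\in L^2_tH^2_x\cap H^1_tL^2_x,\qquad\phi\in L^\infty_tH^3_x\cap H^1_tH^1_x,\qquad\mu\in L^2_tH^2_x .
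\]
\end{definition}
A strong solution satisfies $\vu\in C([0,T];\cV)$, $\mu\in L^\infty_tH^1_x$ and $\partial_n\phi=\partial_n\mu=0$. By Proposition~\ref{prop:strong}, one exists locally whenever $\vu^0\in\cV$, $\phi^0\in H^3(\Omega)$ and $\partial_n\phi^0=0$. It persists while $\|\vu\|_{H^1}+\|\phi\|_{H^3}$ stays bounded.

\subsection{The optimal rate and the first correction}
We measure the mismatch of the data by
\[
d_\eps=\|\vu^0_\eps-\vu^0\|_{L^2(\Oe)}+\|\phi^0_\eps-\phi^0\|_{H^1(\Oe)}+\|\vf_\eps-\vf\|_{L^2((0,T)\times\Oe)}+|\lambda_\eps-\lambda|+|\beta_\eps-\beta| .
\]
The linear map $\Ce:\cV\to\cV_\eps$ below depends only on the geometry and is defined in \eqref{eq:C}.

\begin{theorem}[Second-order convergence]\label{thm:rate}
Assume \eqref{eq:data} and let $(\vu,\phi,\mu)$ be a strong solution of \eqref{eq:limit} on $[0,T]$. Then all finite-energy weak solutions of \eqref{eq:micro} satisfy
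\[
\|\vu_\eps-\vu\|_{L^\infty_tL^2_x}+\|\vu_\eps-\Ce\vu\|_{L^2_tH^1_x}+\|\phi_\eps-\phi\|_{L^\infty_tH^1_x}+\|\mu_\eps-\mu\|_{L^2_tH^1_x}\le C(\delta_\eps+d_\eps).
\]
In particular, the bound is $C(\eps^2+d_\eps)$ if $\nu'$ is Lipschitz.
\end{theorem}

To describe the leading error, introduce the Oseen tensor and the periodic Stokeslet,
\[
\Gamma(y)=\frac1{8\pi}\Big(\frac{\I}{|y|}+\frac{y\otimes y}{|y|^3}\Big),\qquad
G(y)=\sum_{k\in\Z^3\setminus\{0\}}\Big(\I-\frac{k\otimes k}{|k|^2}\Big)\frac{e^{2\pi ik\cdot y}}{4\pi^2|k|^2}.
\]
With odd pressures $\Pi_\Gamma,\Pi_G$, they solve $-\Delta\Gamma+\nabla\Pi_\Gamma=\delta_0\I$ in $\R^3$ and $-\Delta G+\nabla\Pi_G=(\delta_0-1)\I$ in $\T$. The difference $G-\Gamma$ is smooth near $0$. By cubic symmetry there are numbers $c_*,\kappa$ with
\[
(G-\Gamma)(0)=-c_*\I,\qquad\int_{\T}G^{\mathrm T}G=\kappa\I,\qquad\kappa=\frac1{24\pi^4}\sum_{k\ne0}|k|^{-4}.
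\]
The traces of $G$ and $\Gamma$ are twice the corresponding Green functions of $-\Delta$. Writing these as time integrals of heat kernels and using Poisson summation gives Hasimoto's value
\[
6\pi c_*=3-\int_1^\infty(1+s^{-1/2})\sum_{k\ne0}e^{-\pi|k|^2s}\,\mathrm ds=2.837\ldots
\]
We only need $c_*>0$, which follows from $\sum_{k\ne0}e^{-\pi|k|^2}<1$.

Consider the linearization of \eqref{eq:limit} with an additional force:
\begin{equation}\label{eq:lin}
\left\{\begin{aligned}
&\partial_t\vu_1+\Div(\vu\otimes\vu_1+\vu_1\otimes\vu)-\Div\big(2\nu(\phi)D\vu_1+2\nu'(\phi)\phi_1D\vu\big)+\nabla p_1\\
&\qquad+\nu(\phi)\B\vu_1+\nu'(\phi)\phi_1\B\vu+\lambda(\phi_1\nabla\mu+\phi\nabla\mu_1)=-c_*\nu(\phi)\B^2\vu,\\
&\partial_t\phi_1+\Div(\phi_1\vu+\phi\vu_1)=\Div\big(m(\phi)\nabla\mu_1+m'(\phi)\phi_1\nabla\mu\big),\\
&\mu_1=-\Delta\phi_1+F''(\phi)\phi_1,\qquad\Div\vu_1=0 .
\end{aligned}\right.
\end{equation}
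The initial values are zero, and the boundary conditions are those of \eqref{eq:limit}.

\begin{theorem}[The first correction]\label{thm:expansion}
In the setting of Theorem~\ref{thm:rate}, assume also \eqref{eq:S}, $m\in C^1(\R)$ and $d_\eps=o(\eps^2)$. Then \eqref{eq:lin} has a unique weak solution with $\vu_1\in L^\infty_t\cH\cap L^2_t\cV$, $\phi_1\in L^\infty_tH^1_x$ and $\mu_1\in L^2_tH^1_x$. Moreover,
\[
\vu_\eps=\vu+\eps^2\big(\vu_1-G(x/\eps)\B\vu\big)+o(\eps^2),\qquad\phi_\eps=\phi+\eps^2\phi_1+o(\eps^2)\qquad\text{in }L^2(\Dt),
\]
and $\eps^{-2}(\mu_\eps-\mu)\weak\mu_1$ in $L^2_tH^1_x$. Consequently
\begin{equation}\label{eq:exact}
\lim_{\eps\to0}\eps^{-4}\|\vu_\eps-\vu\|_{L^2(\Dt)}^2=\|\vu_1\|^2_{L^2(\Dt)}+\kappa\|\B\vu\|^2_{L^2(\Dt)},
\end{equation}
which is positive unless $\vu\equiv0$. Let $\mathbb P$ be the $L^2$ projection onto $\cH$. If $\mathbb P(\nu(\phi^0)\B^2\vu^0)\cdot\nabla\phi^0\not\equiv0$, then $\phi_1\not\equiv0$, so the order $\eps^2$ is exact for the phase as well.
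\end{theorem}

\subsection{Arbitrary finite-energy data}
Let $\fD^1_\eps,\fD^2_\eps,\fD^3_\eps$ be the forms \eqref{eq:forms} with $O=\Omega$ and $\mathbf R=\B$, evaluated at the extended microscopic solution and its data. They measure its failure to solve \eqref{eq:limit}.

\begin{theorem}[Sharp consistency for all times]\label{thm:weak}
Assume \eqref{eq:data}, and let $(\vu_\eps,\phi_\eps,\mu_\eps)$ be finite-energy weak solutions on an arbitrary interval $[0,T]$.

\emph{(i)} For tests $\vpsi$ with values in $\cV\cap H^2$ and $z$ with values in $H^2(\Omega)$,
\begin{gather*}
|\fD^1_\eps(\vpsi)|\lesssim(\delta_\eps+|\beta_\eps-\beta|)\|\vpsi\|_{C^1_tH^2_x},\\
|\fD^2_\eps(z)|\lesssim\eps^3\|z\|_{C^1_tH^2_x},\qquad|\fD^3_\eps(z)|\lesssim\eps^3\|z\|_{L^2_tH^2_x}.
\end{gather*}

\emph{(ii)} Under \eqref{eq:S}, along any subsequence satisfying \eqref{eq:PW},
\[
\eps^{-2}\fD^1_\eps(\vpsi)\to-c_*\int_\Dt\nu(\phi)\B^2\vu\cdot\vpsi\qquad\text{for all }\vpsi\in\mathcal S_T .
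\]

\emph{(iii)} If in addition $\vu\not\equiv0$ and $\|\vu_\eps^0-\vu^0\|_{L^1(\Omega)}+\|\vf_\eps-\vf\|_{L^1(\Dt)}+|\lambda_\eps-\lambda|=o(\eps^2)$, then
\[
\liminf_{\eps\to0}\eps^{-2}\big(\|\vu_\eps-\vu\|_{L^2(\Dt)}+\|\phi_\eps-\phi\|_{L^2_tH^1_x}\big)>0 .
\]
\end{theorem}

\begin{remark}[Admissible data]\label{rem:data}
The conditions on the microscopic data can always be met. Take $\lambda_\eps=\lambda$, restrict $\phi^0$ and $\vf$ to $\Oe$, and put $\vu_\eps^0=\vu^0-\sum_k\cT_{x_k,a}\vu^0$, with $\cT$ as in Section~\ref{sec:trunc}. Then $\vu_\eps^0-\vu^0$ is supported in $\Ae$ and has $L^2$ norm $\lesssim\|\vu^0\|_{L^2(\Ae)}$. Hence \eqref{eq:data} holds and the $L^1$ errors in (iii) are $O(\eps^3)$. If $\vu^0\in\cV$, then $d_\eps\lesssim\eps^3+|\beta_\eps-\beta|$ by \eqref{eq:small}.
\end{remark}

\begin{remark}[Scope]
For $a_\eps=\eps^\alpha$ with $\alpha>3$, Lipschitz $\nu'$ and the data just described, Theorem~\ref{thm:rate} gives the rate $\eps^{\min\{2,\alpha-3\}}$ in the small-hole regime of \cite{LPW}. For a constant phase, our theorems apply to the Navier--Stokes equations.

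Beyond the lifespan of the strong solution we prove only Theorem~\ref{thm:weak}, and no upper bound for $\vu_\eps-\vu$. Indeed, Theorem~\ref{thm:rate} for arbitrary weak effective solutions would imply their uniqueness. We do not claim that the term $\eps\omega(\eps)$ is optimal for less regular viscosities.
\end{remark}

\section{Uniform estimates and regularity of the phase}\label{sec:phase}
\subsection{Hardy inequalities and the Neumann resolvent}
For $z\in H^1(\Omega)$ we have
\begin{equation}\label{eq:hardy}
\Big\|\frac{z}{r}\Big\|_{L^2(\Omega_\eps')}\lesssim\|\nabla z\|_2+\eps^{-1}\|z\|_2,\qquad
\Big\|\frac{az}{(a+r)^2}\Big\|_{L^2(\Omega_\eps')}\lesssim\|z\|_{H^1}.
\end{equation}
The first bound is Hardy's inequality in each cell. For the second, argue as in \cite[Lemma~4.4]{PW}. Let $\bar z_k$ be the mean of $z$ on $Q_k$. Since $a/(a+r)^2\le1/r$, the Hardy and Poincar\'e inequalities control the contribution of $z-\bar z_k$. The mean contributes at most $Ca|\bar z_k|^2\lesssim\|z\|^2_{L^2(Q_k)}$ to the squared norm. In particular,
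\begin{equation}\label{eq:small}
\|z\|_{L^2(\Ae)}\lesssim a\|z\|_{H^1}\lesssim\eps^3\|z\|_{H^1}.
\end{equation}

Let $\cL$ and $\cL_\eps$ be the operator $1-\Delta$ with Neumann conditions on $\Omega$ and $\Oe$. Since $\Omega$ is $C^3$, $\cL^{-1}$ maps $L^2$ into $H^2$ and $H^1$ into $H^3$.

\begin{lemma}[Comparison of resolvents]\label{lem:res}
Let $g\in L^2(\Omega)$, $z=\cL^{-1}g$ and $z_\eps=\cL_\eps^{-1}(g|_\Oe)$. Then
\[
\|z_\eps\|_{L^\infty(\Oe)}\lesssim\|g\|_{L^2(\Oe)},\quad
\|z_\eps-z\|_{H^1(\Oe)}\lesssim\eps^3\|g\|_2,\quad
\|z_\eps-z\|_{L^2(\Oe)}\lesssim\eps^6\|g\|_{H^1}.
\]
\end{lemma}
\begin{proof}
Testing with $(z_\eps-s)_+$ and using the uniform Sobolev inequality gives
\[
|\{z_\eps>s'\}|\lesssim(s'-s)^{-6}\|g\|_{L^2(\Oe)}^6|\{z_\eps>s\}|^2,\qquad s'>s\ge0 .
\]
Stampacchia's iteration, applied to $\pm z_\eps$, yields the first bound.

For every $\xi\in H^1(\Omega)$, subtraction of the two weak formulations gives
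\begin{equation}\label{eq:resid}
(z_\eps-z,\xi)_{H^1(\Oe)}=\int_\Ke(\nabla z\cdot\nabla\xi+\xi\Delta z).
\end{equation}
By \eqref{eq:small}, applied to $\nabla z$ and $\xi$, the right side is $O(\eps^3)\|z\|_{H^2}\|\xi\|_{H^1}$. The choice $\xi=\Ee(z_\eps-z)$ proves the second bound.

The third follows by the Aubin--Nitsche duality argument. Let $g'=z_\eps-z$ on $\Oe$ and $g'=0$ on $\Ke$, and put $\xi=\cL^{-1}g'$, $\xi_\eps=\cL_\eps^{-1}g'$. By \eqref{eq:resid},
\[
\|g'\|_2^2=(z_\eps-z,\xi_\eps-\xi)_{H^1(\Oe)}+\int_\Ke(\nabla z\cdot\nabla\xi+\xi\Delta z).
\]
Apply the second bound to both factors in the first term, and \eqref{eq:small} to all four factors in the integral. The right side is then $O(\eps^6)\|g\|_{H^1}\|g'\|_2$.
\end{proof}

\subsection{A regular substitute for the microscopic phase}
Let $X=H^2(\Omega)\cap C^1(\overline\Omega)$. Smooth functions are dense in $X$, and $H^s(\Omega)\hookrightarrow X$ for $s>5/2$.

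\begin{proposition}[Regular part of the phase]\label{prop:hat}
There are functions $\hat\phi_\eps$ on $\Dt$ with
\[
\|\hat\phi_\eps\|_{L^4_tH^2_x}+\|\hat\phi_\eps\|_{L^2_tH^3_x}\lesssim1,\qquad\|\phi_\eps-\hat\phi_\eps\|_{L^4(0,T;H^1(\Oe))}\lesssim\eps^3 .
\]
Under \eqref{eq:S} and \eqref{eq:PW}, we have $\phi\in L^2_tH^3_x$ and $\nu(\hat\phi_\eps)\to\nu(\phi)$ in $L^2(0,T;X)$.
\end{proposition}
\begin{proof}
In this paragraph all spatial norms are over $\Oe$. Put $g_\eps=\cL_\eps\phi_\eps=\mu_\eps-F'(\phi_\eps)+\phi_\eps$. Testing the chemical-potential identity with $\mu_\eps$ gives
\[
\|\mu_\eps\|_2^2\le\|\nabla\phi_\eps\|_2\|\nabla\mu_\eps\|_2+\|F'(\phi_\eps)\|_2\|\mu_\eps\|_2 .
\]
By \eqref{eq:bounds}, $g_\eps$ is therefore bounded in $L^4_tL^2_x$. Lemma~\ref{lem:res} then bounds $\phi_\eps$ in $L^4_tL^\infty_x$. Since $|\nabla F'(\phi_\eps)|\lesssim(1+\phi_\eps^2)|\nabla\phi_\eps|$, the function $g_\eps$ is also bounded in $L^2_tH^1_x$.

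Set $\hat\phi_\eps=\cL^{-1}\Ee g_\eps$. The stated bounds follow from elliptic regularity and Lemma~\ref{lem:res}. Under \eqref{eq:PW}, they imply with \eqref{eq:small} that $\hat\phi_\eps\to\phi$ in $L^4_tL^2_x$. Thus $\phi\in L^4_tH^2_x\cap L^2_tH^3_x$. By interpolation, $\hat\phi_\eps\to\phi$ in $L^2(0,T;X)$ and in $L^4_tW^{1,4}_x$.

Under \eqref{eq:S}, the map $z\mapsto\nu(z)$ is continuous on $X$, and $\|\nu(z)\|_X\lesssim1+\|z\|_X+\|\nabla z\|_4^2$. For $z=\hat\phi_\eps(t)$ this majorant converges in $L^2(0,T)$. The generalized dominated convergence theorem finishes the proof.
\end{proof}

\section{Second-order solenoidal correctors and weighted capacity}\label{sec:corr}
\subsection{Solenoidal truncation}\label{sec:trunc}
Let $\mathfrak B$ be Bogovski\u\i's right inverse of the divergence on the shell $\{\frac12<|y|<1\}$; see \cite[Section~III.3]{Galdi}. On functions of mean zero, it maps $L^p$ boundedly into $W^{1,p}_0$ for $1<p<\infty$. It also preserves $C_c^\infty$, with the corresponding higher-order bounds. Replacing $\mathfrak Bg(y)$ by $\frac12\big(\mathfrak Bg(y)-\mathfrak B[g(-\cdot)](-y)\big)$, we may assume that it maps odd functions to even fields.

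Fix a radial $\vartheta\in C_c^\infty(B(0,7/8))$ with $\vartheta=1$ on $B(0,5/8)$. For $\vz$ solenoidal in $B(0,1)$, set
\[
\cT\vz=\vartheta\vz-\mathfrak B(\nabla\vartheta\cdot\vz),
\]
and let $\cT_{x,s}$ be the same operator transported to $B(x,s)$. The field $\cT_{x,s}\vz$ is solenoidal, equals $\vz$ on $B(x,s/2)$ and vanishes outside $B(x,s)$. With norms over $B(x,s)$,
\begin{equation}\label{eq:T}
\|\cT_{x,s}\vz\|_p\lesssim\|\vz\|_p\quad(p=2,\infty),\qquad
\|\nabla\cT_{x,s}\vz\|_p\lesssim\|\nabla\vz\|_p+s^{-1}\|\vz\|_p\quad(p=2,3).
\end{equation}
We shall repeatedly use that a compactly supported solenoidal field has integral zero.

\subsection{Cell profiles}
Put $\Gamma^0=\cT_{0,1/4}\Gamma$ and $\Pi^0=\vartheta(4\,\cdot)\Pi_\Gamma$. Then $-\Delta\Gamma^0+\nabla\Pi^0=\delta_0\I-\Lambda^0$, where $\Lambda^0$ is smooth and supported in $\{\frac18<|y|<\frac14\}$.

\begin{lemma}[A Stokeslet whose force is a partition of unity]\label{lem:profile}
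There is an even solenoidal matrix field $S\in C_c^\infty((-\frac34,\frac34)^3)$ with $S(0)=-c_*\I$ such that $W=\Gamma^0+S$ satisfies
\[
\sum_{k\in\Z^3}W(\cdot-k)=G,\qquad-\Delta W+\nabla\Pi_W=\delta_0\I-\Lambda .
\]
Here $\Pi_W-\Pi^0$ and $\Lambda$ are smooth and compactly supported in the same cube, $\Lambda$ is even, and $\sum_k\Lambda(\cdot-k)=\I$.
\end{lemma}
\begin{proof}
The periodic field $Y=G-\sum_k\Gamma^0(\cdot-k)$ is smooth, even and solenoidal. It has mean zero, and $Y(0)=-c_*\I$. Hence $Y=\curl\Upsilon$ with the odd periodic field $\Upsilon=\curl(-\Delta)^{-1}Y$. Choose an even $\chi\in C_c^\infty((-\frac34,\frac34)^3)$ with $\sum_k\chi(\cdot-k)=1$. Necessarily $\chi=1$ near $0$. Set
\[
S=\curl(\chi\Upsilon),\qquad\Pi_W=\Pi^0+\chi\Big(\Pi_G-\sum_k\Pi^0(\cdot-k)\Big).
\]
Then $W$ is even, $\Pi_W$ is odd, and their periodizations are $G$ and $\Pi_G$. Periodizing the equation that defines $\Lambda$ and comparing with the equation for $G$ gives $\sum_k\Lambda(\cdot-k)=\I$.
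\end{proof}

We next replace the singularity by the true obstacle. By regularity up to $\partial K$ and the far-field expansion \cite[Theorem~V.3.2]{Galdi}, we have $|\nabla^jh|\lesssim(1+|y|)^{-1-j}$ for $j=0,1$. Moreover, $h=\Gamma\M+h'$ and $\pi=\Pi_\Gamma\M+\pi'$, where
\[
|\nabla^jh'|\le C_j|y|^{-2-j},\qquad|\nabla^j\pi'|\le C_j|y|^{-3-j}\qquad(|y|\ge1,\ j\ge0).
\]
Let $H^\eta=\cT_{0,1/4}[h(\cdot/\eta)]$ and $\pi^\eta=\vartheta(4\,\cdot)\eta^{-1}\pi(\cdot/\eta)$. By linearity and homogeneity,
\begin{equation}\label{eq:Heta}
-\Delta H^\eta+\nabla\pi^\eta=-\eta(\Lambda^0\M+E^\eta)\quad\text{outside }\eta K,\qquad|E^\eta|\lesssim\eta,\qquad\int E^\eta=0 .
\end{equation}
Here $E^\eta$ is produced by truncating $(h',\pi')$, and is supported in $\{\frac18<|y|<\frac14\}$. Its integral is a multiple of the total traction of $(h',\pi')$ on a sphere enclosing $K$. This traction is independent of the radius, and so vanishes by the decay above.

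Call $k\in\Ie$ \emph{interior} if its 26 neighbors belong to $\Ie$. All other cells lie within $O(\eps)$ of $\partial\Omega$. With $y=(x-x_k)/\eps$, define
\[
(S_k,\Lambda_k)(x)=\begin{cases}(\eta S(y)\M,\ \Lambda(y))&\text{for interior }k,\\(0,\ \Lambda^0(y))&\text{otherwise,}\end{cases}
\]
and put $N_k(x)=H^\eta(y)+S_k(x)$ and $E_k(x)=E^\eta(y)$. The supports of the $N_k$ lie in $\Omega'_\eps$, have diameter $O(\eps)$ and have bounded overlap. Furthermore,
\begin{equation}\label{eq:N}
|\nabla^jN_k(x)|\lesssim\frac a{(a+|x-x_k|)^{1+j}},\qquad j=0,1 .
\end{equation}
Since $\eta/\eps^2=\beta_\eps$, Lemma~\ref{lem:profile} and \eqref{eq:Heta} give
\begin{equation}\label{eq:force}
\int_\Omega2D(N_k\vc):D\vv=-\beta_\eps\int_\Omega(\Lambda_k\M+E_k)\vc\cdot\vv\qquad(\vv\in\cV_\eps,\ \vc\in\R^3).
\end{equation}

\subsection{The corrector}
Fix $\varpi\in C_c^\infty(B(0,1/4))$ with $\int\varpi P=P(0)$ for all polynomials $P$ of degree at most two. For $\vpsi\in\cV$ and $k\in\Ie$, put
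\begin{gather*}
\vpsi_k=\int\varpi(y)\vpsi(x_k+\eps y)\,\mathrm dy,\qquad\vc_k=(\I-\eta c_*\M)^{-1}\vpsi_k,\\
\vz_k=\vpsi-\vc_k-S_k\vc_k,\qquad\vZ_k=\cT_{x_k,a}\vz_k,\qquad\vZ=\sum_{k\in\Ie}\vZ_k,
\end{gather*}
and define
\begin{equation}\label{eq:C}
\Ce\vpsi=\vpsi-\sum_{k\in\Ie}N_k\vc_k-\vZ .
\end{equation}
On the $k$th obstacle, $N_k=\I+S_k$, $\vZ_k=\vz_k$, and all other summands vanish. Hence $\Ce\vpsi\in\cV_\eps$. The choice of $\vc_k$ gives $\vc_k+S_k(x_k)\vc_k=\vpsi_k$ for interior $k$. Therefore, on $B(x_k,a)$,
\begin{equation}\label{eq:zk}
|\nabla\vz_k|\lesssim|\nabla\vpsi|+\eps|\vpsi_k|,\qquad
|\vz_k|\lesssim|\vpsi-\vpsi_k|+\begin{cases}\eta^2|\vpsi_k|&\text{for interior }k,\\\eta|\vpsi_k|&\text{otherwise.}\end{cases}
\end{equation}
We also note that $\sum_k\eps^3(|\vpsi_k|^2+|\vc_k|^2)\lesssim\|\vpsi\|_2^2$. Finally, $\beta_\eps\M\vc_k=\B_\eps\vpsi_k$ with the symmetric matrix
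\begin{equation}\label{eq:Beps}
\B_\eps=\beta_\eps\M(\I-\eta c_*\M)^{-1}=\beta_\eps\M+\eps^2c_*\beta_\eps^2\M^2+O(\eps^4).
\end{equation}

\begin{lemma}[Corrector bounds]\label{lem:C}
The map $\Ce$ is uniformly bounded from $\cV$ to $\cV_\eps$ and extends to a uniformly bounded map from $\cH$ to $\cH_\eps$. For $z\in H^1(\Omega)$,
\begin{gather}
\|\Ce\vpsi-\vpsi\|_2\lesssim\eps^2\|\vpsi\|_{H^1},\qquad\|\Ce\vpsi-\vpsi\|_{(H^1)'}\lesssim\eps^2\|\vpsi\|_2,\label{eq:C1}\\
\|\Ce\vpsi\|_\infty\lesssim\|\vpsi\|_\infty,\qquad\|z(\Ce\vpsi-\vpsi)\|_2\lesssim\eps^2\|\vpsi\|_\infty(\|z\|_2+\eps\|\nabla z\|_2),\label{eq:C2}\\
\|z\nabla\Ce\vpsi\|_2\lesssim\|\vpsi\|_{H^2}\|z\|_{H^1}.\label{eq:C3}
\end{gather}
If $\beta_\eps=\beta$ and $\vpsi\in\cV$, then $\|G(\cdot/\eps)\B\vpsi\|_2\lesssim\|\vpsi\|_{H^1}$ and, in $L^2(\Omega)$,
\begin{equation}\label{eq:C4}
\frac{\Ce\vpsi-\vpsi}{\eps^2}+G(\cdot/\eps)\B\vpsi\to0,\qquad G(\cdot/\eps)\B\vpsi\weak0,\qquad\|G(\cdot/\eps)\B\vpsi\|_2^2\to\kappa\|\B\vpsi\|_2^2 .
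\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:N}, $\|N_k\|_2^2\lesssim a^2\eps$ and $\|\nabla N_k\|_2^2\lesssim a$. Thus $\sum_kN_k\vc_k$ has $L^2$ norm $\lesssim\eps^2\|\vpsi\|_2$ and $H^1$ norm $\lesssim\|\vpsi\|_2$. By \eqref{eq:T} and \eqref{eq:zk},
\[
\|\vZ\|_2\lesssim\|\vpsi\|_{L^2(\Ae)}+\eps^3\|\vpsi\|_2,\qquad\|\nabla\vZ\|_2\lesssim\|\vpsi\|_{H^1}+a^{-1}\|\vpsi\|_{L^2(\Ae)} .
\]
As $\vZ$ is supported in $\Ae$, \eqref{eq:small} gives the boundedness assertions and \eqref{eq:C1}.

Next, \eqref{eq:N} and \eqref{eq:T} give $|\Ce\vpsi-\vpsi|\lesssim\|\vpsi\|_\infty\,a/(a+r)$ on $\Omega'_\eps$, and the difference vanishes elsewhere. With \eqref{eq:hardy}, this proves \eqref{eq:C2}.

In \eqref{eq:C3}, the term $z\nabla\vpsi$ is handled by Sobolev embedding, and the terms with $\nabla N_k$ by \eqref{eq:hardy}. For the last term, \eqref{eq:T} gives $\|\nabla\vZ_k\|_3\lesssim\|\nabla\vpsi\|_3+\|\vpsi\|_\infty$. The scaled Sobolev inequality and \eqref{eq:small} give
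\[
\sum_k\|z\|^2_{L^6(B(x_k,a))}\lesssim\|\nabla z\|_2^2+a^{-2}\|z\|^2_{L^2(\Ae)}\lesssim\|z\|_{H^1}^2 ,
\]
and H\"older's inequality on each ball concludes.

The bound for $G(\cdot/\eps)\B\vpsi$ follows from $|G(x/\eps)|\lesssim\eps/r(x)$ and the cellwise Hardy inequality for the zero extension of $\vpsi$. It therefore suffices to prove \eqref{eq:C4} for smooth compactly supported $\vpsi$. Then only interior cells contribute, $\vc_k=\vpsi+O(\eps)$ on the support of $N_k$, and $\|\vZ\|_2\lesssim\eps^3$. By dominated convergence, $\eta^{-1}H^\eta+S\M\to W\M$ in $L^2(\R^3)$. The first limit now follows from $\sum_kW(\cdot-k)=G$. The other two are periodic averaging.
\end{proof}

\subsection{The weighted capacity residual}
For a bounded function $b$, $\vpsi\in\cV\cap H^2$ and $\vv\in\cV_\eps$, set
\[
\cR(b,\vpsi;\vv)=\int_\Omega2bD\Ce\vpsi:D\vv-\int_\Omega\big(2bD\vpsi:D\vv+b\B_\eps\vpsi\cdot\vv\big).
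\]
The analogous quantity in \cite[Lemma~4.5]{PW} is estimated there by $O(\eps)$ for smooth $b$ and $\vpsi$.

\begin{proposition}[Second-order residual]\label{prop:R}
For $b\in X$,
\[
|\cR(b,\vpsi;\vv)|\lesssim\eps^2\|b\|_X\|\vpsi\|_{H^2}\|\vv\|_{H^1}.
\]
\end{proposition}
\begin{proof}
Normalize the three norms to one and put $b_k=b(x_k)$. By \eqref{eq:force}, $\cR=R_1+R_2+R_3+R_4$, where
\begin{equation}\label{eq:split}
\begin{aligned}
R_1&=-\int2bD\vZ:D\vv,&R_2&=-\sum_k\int2(b-b_k)D(N_k\vc_k):D\vv,\\
R_3&=\beta_\eps\sum_kb_k\int E_k\vc_k\cdot\vv,\qquad&R_4&=\int\Big(\sum_k\Lambda_kb_k\B_\eps\vpsi_k-b\B_\eps\vpsi\Big)\cdot\vv .
\end{aligned}
\end{equation}

\emph{The local terms.} On $Q_k$, the field $\vpsi$ is uniformly within $C\eps^{1/2}\|\nabla^2\vpsi\|_{L^2(Q_k)}$ of an affine function whose gradient is the mean of $\nabla\vpsi$. Since $\varpi$ reproduces affine functions,
\begin{equation}\label{eq:osc}
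\sup_{B(x_k,a)}|\vpsi-\vpsi_k|\lesssim\eps^{1/2}\|\nabla^2\vpsi\|_{L^2(Q_k)}+a\eps^{-3/2}\|\nabla\vpsi\|_{L^2(Q_k)}\lesssim\eps^{1/2}\|\vpsi\|_{H^2(Q_k)} .
\end{equation}
Together with \eqref{eq:T}, \eqref{eq:zk} and \eqref{eq:small}, this gives
\[
\|\nabla\vZ\|_2^2\lesssim\|\nabla\vpsi\|^2_{L^2(\Ae)}+a\eps+\eta^2\lesssim\eps^4 ,
\]
so $|R_1|\lesssim\eps^2$. By \eqref{eq:N}, $|b-b_k||\nabla N_k|\lesssim a/|x-x_k|$. Hence $|R_2|^2\lesssim\sum_ka^2\eps|\vc_k|^2\lesssim\eps^4$. As $E_k=O(\eps^2)$ has mean zero on $Q_k$, Poincar\'e's inequality gives $|R_3|\lesssim\eps^3$.

\emph{Reduction of $R_4$ to the full lattice.} Let $\vq=b\B_\eps\vpsi$. This field is bounded in $H^2(\Omega)$ and vanishes on $\partial\Omega$. By \eqref{eq:osc}, replacing $b_k\B_\eps\vpsi_k$ by $\vq(x_k)$ changes $R_4$ by $O(\eps^2)$.

In a bounded domain, extend $\vq$ boundedly to $H^2(\R^3)$ and replace the sum by $\sum_{k\in\Z^3}\Lambda(x/\eps-k)\vq(x_k)$. In $\Omega$, this affects only terms with $\operatorname{dist}(x_k,\partial\Omega)\lesssim\eps$. For these, $|\vq(x_k)|\lesssim\eps^{1/2}$ because $H^2\hookrightarrow C^{0,1/2}$. The change is thus supported in a boundary strip of width $O(\eps)$ and has $L^2$ norm $O(\eps)$. Since $\vv=0$ on $\partial\Omega$, the $L^2$ norm of $\vv$ in this strip is also $O(\eps)$. The cost is again $O(\eps^2)$.

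\emph{The quadrature error.} Because $\sum_k\Lambda(\cdot-k)=\I$,
\begin{equation}\label{eq:quad}
\sum_{k}\Lambda(x/\eps-k)\vq(x_k)-\vq(x)=\eps\sum_jP_j(x/\eps)\partial_j\vq(x)+\bm s_\eps(x),
\end{equation}
where $P_j(y)=\sum_k(k_j-y_j)\Lambda(y-k)$ and
\[
\bm s_\eps(x)=\sum_k\Lambda(x/\eps-k)\big(\vq(x_k)-\vq(x)-\nabla\vq(x)(x_k-x)\big).
\]
On a fixed cube centered at $0$, the map $\vq\mapsto\vq(0)-\vq(y)+\nabla\vq(y)y$ is bounded from $H^2$ to $L^2$ and annihilates affine functions. Poincar\'e's inequality and scaling give $\|\bm s_\eps\|_2\lesssim\eps^2\|\nabla^2\vq\|_2$.

Since $\Lambda$ is even, the periodic function $P_j$ has mean $-\int y_j\Lambda=0$. Write $P_j=\sum_l\partial_l\Xi_{jl}$ with $\Xi_{jl}$ smooth, periodic and of mean zero. Then
\begin{equation}\label{eq:parts}
\eps\int P_j(x/\eps)\partial_j\vq\cdot\vv=-\eps^2\sum_l\int\big(\Xi_{jl}(x/\eps)\partial_l\partial_j\vq\cdot\vv+\Xi_{jl}(x/\eps)\partial_j\vq\cdot\partial_l\vv\big),
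\end{equation}
which is $O(\eps^2)$.
\end{proof}

\begin{corollary}[Phase-dependent coefficient]\label{cor:R}
For $z\in H^1(\Oe)$ and $\varphi\in H^3(\Omega)$,
\begin{align*}
|\cR(\nu(z)-\nu(\varphi),\vpsi;\vv)|&\lesssim\|z-\varphi\|_{H^1(\Oe)}\|\vpsi\|_{H^2}\|\vv\|_{H^1},\\
|\cR(\nu(\varphi),\vpsi;\vv)|&\lesssim\delta_\eps\big(1+\|\varphi\|_{H^3}+\|\varphi\|_{H^2}^2\big)\|\vpsi\|_{H^2}\|\vv\|_{H^1}.
\end{align*}
\end{corollary}
\begin{proof}
Only the values of the coefficient on $\Oe$ enter $\cR$. There $|\nu(z)-\nu(\varphi)|\lesssim|\Ee(z-\varphi)|$, so the first bound follows from \eqref{eq:C3}.

Let $\nu_\eps$ be the mollification of $\nu$ at scale $\eps$ by an even kernel. Then $\|\nu-\nu_\eps\|_\infty\lesssim\eps\omega(\eps)$ and $\|\nu_\eps''\|_\infty\lesssim\omega(\eps)/\eps$. Hence
\[
\|\nu_\eps(\varphi)\|_X\lesssim1+\|\varphi\|_{H^3}+\eps^{-1}\omega(\eps)\|\nabla\varphi\|_4^2 .
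\]
Apply Proposition~\ref{prop:R} to $\nu_\eps(\varphi)$. For the remainder $b=(\nu-\nu_\eps)(\varphi)$, use $|\cR(b,\vpsi;\vv)|\lesssim\|b\|_\infty\|\vpsi\|_{H^1}\|\vv\|_{H^1}$.
\end{proof}

The part of $\cR$ of order $\eps^2$ disappears on sequences whose gradients do not oscillate with the lattice.

\begin{proposition}[Vanishing of the rescaled residual]\label{prop:Ro}
Let $\beta_\eps=\beta$. Let $\vv_\eps$ be bounded in $L^2(0,T;\cV_\eps)$ and converge in $L^2(\Dt)$. Suppose that
\begin{equation}\label{eq:noosc}
\int_\Dt g(t,x)A(x/\eps)\nabla\vv_\eps\to0\quad\text{for all }g\in C(\overline\Dt)\text{ and }A\in L^2(\T)\text{ with }\int_{\T}A=0 .
\end{equation}
Then $\int_0^T\cR(b,\vpsi;\vv_\eps)\,\mathrm dt=o(\eps^2)$ for all $b\in L^2(0,T;X)$ and $\vpsi\in\mathcal S_T$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:R} and density, we may take $b$ smooth on $\overline\Dt$. We use \eqref{eq:split}, to which only interior cells now contribute. Since $\varpi$ reproduces quadratic polynomials, $\vpsi_k=\vpsi(x_k)+O(\eps^3)$. Thus \eqref{eq:zk} gives $|\vz_k|\lesssim\eps^3$ and $|\nabla\vz_k|\lesssim1$, whence $\|\nabla\vZ\|_2\lesssim\eps^3$. So $R_1$ and $R_3$ contribute $O(\eps^3)$.

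By dominated convergence, $y_j\nabla(\eta^{-1}H^\eta+S\M)\to y_j\nabla(W\M)$ in $L^2(\R^3)$. Taylor's formula for $b$ then shows that, in $L^\infty_tL^2_x$,
\[
\eps^{-2}\sum_k(b-b_k)D(N_k\vc_k)-\sum_{i,j}\partial_jb\,(\B\vpsi)_i\,A_{ij}(x/\eps)\to0 ,
\]
where $A_{ij}\in L^2(\T)$ is the periodization of $y_jDW^i$ and $W^i$ is the $i$th column of $W$. Integration by parts and $\int W=0$ show that $A_{ij}$ has mean zero. By \eqref{eq:noosc}, $R_2$ contributes $o(\eps^2)$.

Up to $O(\eps^3)$, $R_4$ is the pairing of \eqref{eq:quad} with $\vv_\eps$. Here $\vq$ converges smoothly to $\vq_0=b\B\vpsi$. The two terms in \eqref{eq:parts} contribute $o(\eps^2)$, the first by the strong convergence of $\vv_\eps$ and the second by \eqref{eq:noosc}. Taylor's formula and periodic averaging give
\[
\eps^{-2}\bm s_\eps\weak\frac12\sum_{i,j}\Big(\int y_iy_j\Lambda\,\mathrm dy\Big)\partial_i\partial_j\vq_0\qquad\text{in }L^2(\Dt).
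\]
Insert $\Lambda=\delta_0\I+\Delta W-\nabla\Pi_W$ and integrate by parts. As $\int W=0$, only the pressure remains, and the weak limit equals
\[
\nabla\sum_j\Big(\int y_j\Pi_W\,\mathrm dy\Big)\partial_j\vq_0 .
\]
This gradient is orthogonal to the solenoidal limit of $\vv_\eps$.
\end{proof}

\section{Consistency of the coupled limit}\label{sec:defect}
\subsection{Absence of oscillations at the cell scale}
\begin{lemma}\label{lem:noosc}
If $\beta_\eps=\beta$ and \eqref{eq:PW} holds, then $\vu_\eps$ satisfies \eqref{eq:noosc}.
\end{lemma}
\begin{proof}
We use two-scale compactness \cite{Allaire2s,Nguetseng}, with $t$ as a parameter. Along a further subsequence, $\nabla\vu_\eps$ two-scale converges to $\nabla\vu+\nabla_y\vw$, where $\vw\in L^2(\Dt;H^1(\T))$ has mean zero in $y$ and $\Div_y\vw=0$.

Take $g\in C_c^\infty(\Dt)$ and $\bm\theta\in C^\infty(\T;\R^3)$ vanishing near $0$. For small $\eps$, the field $\eps^2\curl(g\,\bm\theta(x/\eps))$ is an admissible microscopic test. This field and its time derivative are $O(\eps)$, and its gradient is $g\,(\nabla\curl\bm\theta)(x/\eps)+O(\eps)$. Since $\vu_\eps\otimes\vu_\eps$ converges in $L^1$ and $\nu(\phi_\eps)$ converges in $L^2$, only the viscous term survives. We obtain
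\[
\int_\Dt g\,\nu(\phi)\int_{\T}\nabla_y\vw:\nabla_y\curl\bm\theta\,\mathrm dy=0 .
\]
Such fields $\bm\theta$ are dense in $\{\bm\theta\in H^2(\T):\bm\theta(0)=0\}$. Indeed, cutting off a smooth element of this space in $B(0,s)$ changes it by $O(s^{1/2})$ in $H^2$. The curls of elements of this space are all the solenoidal $H^1$ fields of mean zero. Hence $\vw=0$.

This proves \eqref{eq:noosc} for smooth $A$. The general case follows from $\|A(\cdot/\eps)\|_{L^2(\Omega)}\lesssim\|A\|_{L^2(\T)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}
\emph{(i)} By the microscopic equations, $\fD^2_\eps(z)$ and $\fD^3_\eps(z)$ reduce to integrals over $\Ke$. Their bounds follow from \eqref{eq:bounds} and from \eqref{eq:small} applied to $z$, $\nabla z$ and $\partial_tz$.

Put $\vw_\eps=\eps^{-2}(\Ce\vpsi-\vpsi)$. We subtract from $\fD_\eps^1(\vpsi)$ the microscopic momentum identity tested with $\Ce\vpsi$, and integrate the convective term by parts. This gives
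\begin{equation}\label{eq:defect}
\fD^1_\eps(\vpsi)=-\int_\Dt\nu(\phi_\eps)(\B_\eps-\B)\vu_\eps\cdot\vpsi-\int_0^T\cR(\nu(\phi_\eps),\vpsi;\vu_\eps)\,\mathrm dt+\eps^2J_\eps,
\end{equation}
where
\[
J_\eps=\int_\Omega\vu_\eps^0\cdot\vw_\eps(0)+\int_\Dt\Big(\vu_\eps\cdot\partial_t\vw_\eps+\big(\vf_\eps-(\vu_\eps\cdot\nabla)\vu_\eps-\lambda_\eps\phi_\eps\nabla\mu_\eps\big)\cdot\vw_\eps\Big).
\]
The first term in \eqref{eq:defect} is estimated by \eqref{eq:Beps}. The second is estimated by Corollary~\ref{cor:R}, with $z=\phi_\eps$ and $\varphi=\hat\phi_\eps$, and Proposition~\ref{prop:hat}. Finally, $|J_\eps|\lesssim\|\vpsi\|_{C^1_tH^2_x}$ by \eqref{eq:bounds}, \eqref{eq:C1}, and \eqref{eq:C2} with $z=|\vu_\eps|$ and $z=\phi_\eps$.

\emph{(ii)} By \eqref{eq:Beps}, the first term in \eqref{eq:defect}, divided by $\eps^2$, has the asserted limit. In the second term write
\[
\nu(\phi_\eps)=[\nu(\phi_\eps)-\nu(\hat\phi_\eps)]+[\nu(\hat\phi_\eps)-\nu(\phi)]+\nu(\phi).
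\]
In view of Proposition~\ref{prop:hat}, the first bracket contributes $O(\eps^3)$ by Corollary~\ref{cor:R}, and the second contributes $o(\eps^2)$ by Proposition~\ref{prop:R}. The last summand contributes $o(\eps^2)$ by Proposition~\ref{prop:Ro} and Lemma~\ref{lem:noosc}.

It remains to show that $J_\eps\to0$. By \eqref{eq:C1} and \eqref{eq:C4}, $\vw_\eps(t)$ and $\partial_t\vw_\eps(t)$ are uniformly bounded in $L^2(\Omega)$ and tend weakly to zero for each $t$. This disposes of the terms with $\vu_\eps^0$, $\vu_\eps\cdot\partial_t\vw_\eps$ and $\vf_\eps$, in which the other factor converges strongly.

In the convective term, replace the undifferentiated factor $\vu_\eps$ by a smooth field $\tilde\vu$. By \eqref{eq:C2}, the upper limit of the error is $\lesssim\|\vu-\tilde\vu\|_{L^2(\Dt)}$, which can be made arbitrarily small. Moreover, $\int_\Dt(\tilde\vu\cdot\nabla)\vu_\eps\cdot\vw_\eps\to0$ by \eqref{eq:C4} and Lemma~\ref{lem:noosc}, because $G$ has mean zero.

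In the capillary term we likewise replace $\phi_\eps$ by a smooth $\tilde\phi$. Then
\[
\int_\Dt\tilde\phi\nabla\mu_\eps\cdot\vw_\eps=-\int_\Dt\mu_\eps\nabla\tilde\phi\cdot\vw_\eps\to0,
\]
since $\vw_\eps\to0$ strongly in $L^2(0,T;H^1(\Omega)')$.

\emph{(iii)} Suppose that $\sigma_\eps=\|\vu_\eps-\vu\|_{L^2(\Dt)}+\|\phi_\eps-\phi\|_{L^2_tH^1_x}$ is $o(\eps^2)$ along a subsequence. Fix $\vpsi\in\mathcal S_T$ and subtract from $\fD^1_\eps(\vpsi)$ the momentum identity of $(\vu,\phi,\mu)$. The viscous terms differ by
\begin{equation}\label{eq:viscdiff}
\int_\Dt2(\nu(\phi_\eps)-\nu(\phi))D\vu_\eps:D\vpsi-\int_\Dt(\vu_\eps-\vu)\cdot\Div(2\nu(\phi)D\vpsi),
\end{equation}
which is $O(\sigma_\eps)$. With $z=\vpsi\cdot\nabla\phi$, which lies in $L^2_tH^2_x$ by Proposition~\ref{prop:hat},
\begin{align*}
\int_\Dt(\phi_\eps\nabla\mu_\eps-\phi\nabla\mu)\cdot\vpsi&=\int_\Dt(\phi_\eps-\phi)\nabla\mu_\eps\cdot\vpsi-\int_\Dt(\mu_\eps-\mu)z,\\
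\int_\Dt(\mu_\eps-\mu)z&=\fD^3_\eps(z)+\int_\Dt\big(\nabla(\phi_\eps-\phi)\cdot\nabla z+(F'(\phi_\eps)-F'(\phi))z\big).
\end{align*}
Both expressions are $O(\sigma_\eps+\eps^3)$. The other differences are $O(\sigma_\eps)+o(\eps^2)$ by \eqref{eq:bounds} and the assumption on the data. Hence $\fD^1_\eps(\vpsi)=o(\eps^2)$.

By (ii), $\nu(\phi)\B^2\vu$ is then orthogonal to $\mathcal S_T$, and by density to $\vu$. Thus $\int_\Dt\nu(\phi)|\B\vu|^2=0$, a contradiction.\qed

\section{Relative energy and the optimal rate}\label{sec:rate}
In this section $(\vu,\phi,\mu)$ is a strong solution, and
\[
\gamma=1+\|\vu\|_{H^2(\Omega)}+\|\partial_t\vu\|_{L^2(\Omega)}+\|\mu\|_{H^2(\Omega)}+\|\partial_t\phi\|_{H^1(\Omega)}\in L^2(0,T).
\]
Unmarked norms and inner products are now taken over $\Oe$.

\subsection{The comparison triple}
The function $g=\cL\phi=\mu-F'(\phi)+\phi$ lies in $L^\infty(0,T;H^1(\Omega))$. For almost every $t$ it belongs to the domain of $\cL$, and $\|\cL g\|_{L^2(\Omega)}\lesssim\gamma$. With $\mathcal J=(1+\eps^4\cL)^{-1}$, define on $\Oe$
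\[
\vU=\Ce\vu,\qquad\Phi=\cL_\eps^{-1}(\mathcal Jg|_\Oe),\qquad\Theta=\mathcal Jg-\Phi+F'(\Phi).
\]
By construction, the chemical-potential identity holds exactly:
\begin{equation}\label{eq:Theta}
(\Theta,z)=(\nabla\Phi,\nabla z)+(F'(\Phi),z),\qquad z\in H^1(\Oe).
\end{equation}

\begin{lemma}[Approximation of the scalar fields]\label{lem:Phi}
We have $\Phi,\Theta\in H^1(0,T;H^1(\Oe))$ and, for almost every $t$,
\[
\|\Phi\|_\infty\lesssim1,\qquad\|\Phi-\phi\|_{H^1}\lesssim\eps^3,\qquad\|\partial_t(\Phi-\phi)\|_2+\|\Theta-\mu\|_{H^1}\lesssim\eps^2\gamma .
\]
\end{lemma}
\begin{proof}
The space $H^1(\Omega)$ is the domain of $\cL^{1/2}$. The spectral theorem therefore gives
\begin{align*}
\|\mathcal J\phi-\phi\|_{H^1(\Omega)}&\le\eps^4\|g\|_{H^1(\Omega)},&\|\mathcal Jg-g\|_{H^1(\Omega)}&\lesssim\eps^2\gamma,\\
\|\partial_t(\mathcal J\phi-\phi)\|_{L^2(\Omega)}&\le\eps^2\gamma,&\|\partial_t\mathcal Jg\|_{H^1(\Omega)}=\|\cL\mathcal J\partial_t\phi\|_{H^1(\Omega)}&\le\eps^{-4}\gamma .
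\end{align*}
Since $\mathcal J\phi=\cL^{-1}\mathcal Jg$, Lemma~\ref{lem:res} yields $\Phi\in H^1(0,T;H^1\cap L^\infty)$ and
\[
\|\Phi\|_\infty\lesssim1,\qquad\|\Phi-\mathcal J\phi\|_{H^1}\lesssim\eps^3,\qquad\|\partial_t(\Phi-\mathcal J\phi)\|_2\lesssim\eps^6\eps^{-4}\gamma .
\]
This proves the claims on $\Phi$ and the time regularity of $\Theta$. Finally,
\[
\Theta-\mu=(\mathcal Jg-g)-(\Phi-\phi)+F'(\Phi)-F'(\phi),
\]
and $\|F'(\Phi)-F'(\phi)\|_{H^1}\lesssim\|\Phi-\phi\|_{H^1}$ because $\Phi$, $\phi$ and $\nabla\phi$ are bounded.
\end{proof}

Set $\ve=\vu_\eps-\vU$, $\rho=\phi_\eps-\Phi$ and $\zeta=\mu_\eps-\Theta$. For $\vv\in\cV_\eps$ and $z\in H^1(\Oe)$, define
\begin{align*}
\fr_1(\vv)&=(\partial_t\vU,\vv)-(\vU\otimes\vU,\nabla\vv)+(2\nu(\phi_\eps)D\vU,D\vv)-(\vf_\eps-\lambda_\eps\phi_\eps\nabla\Theta,\vv),\\
\fr_2(z)&=(\partial_t\Phi,z)-(\phi_\eps\vU-m(\phi_\eps)\nabla\Theta,\nabla z).
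\end{align*}
The microscopic equations become
\begin{equation}\label{eq:err}
\begin{aligned}
\langle\partial_t\ve,\vv\rangle&=(\vu_\eps\otimes\ve+\ve\otimes\vU,\nabla\vv)-(2\nu(\phi_\eps)D\ve,D\vv)-\lambda_\eps(\phi_\eps\nabla\zeta,\vv)-\fr_1(\vv),\\
\langle\partial_t\rho,z\rangle&=(\phi_\eps\ve-m(\phi_\eps)\nabla\zeta,\nabla z)-\fr_2(z).
\end{aligned}
\end{equation}

\begin{lemma}[Residuals]\label{lem:r}
For almost every $t$,
\[
\|\fr_1\|_{\cV_\eps'}+\|\fr_2\|_{H^1(\Oe)'}\lesssim\gamma\big(\delta_\eps+d_\eps+\|\rho\|_{H^1}\big)+\|\vf_\eps-\vf\|_2 .
\]
\end{lemma}
\begin{proof}
Note that $\|\phi_\eps-\phi\|_{H^1}\lesssim\|\rho\|_{H^1}+\eps^3$ and $\|\vU\|_{H^1}\lesssim1$. Since $\cV_\eps\subset\cV$, we may subtract the effective momentum equation:
\begin{align*}
\fr_1(\vv)={}&(\Ce\partial_t\vu-\partial_t\vu,\vv)-(\vU\otimes\vU-\vu\otimes\vu,\nabla\vv)+\cR(\nu(\phi),\vu;\vv)\\
&+(2(\nu(\phi_\eps)-\nu(\phi))D\vU,D\vv)+(\nu(\phi)(\B_\eps-\B)\vu,\vv)\\
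&-(\vf_\eps-\vf,\vv)+(\lambda_\eps\phi_\eps\nabla\Theta-\lambda\phi\nabla\mu,\vv).
\end{align*}
Let $\|\vv\|_{H^1}=1$. The first two terms are $O(\eps^2\gamma)$ by \eqref{eq:C1} and $\|\vU\|_\infty+\|\vu\|_\infty\lesssim\gamma$. The third is $O(\delta_\eps\gamma)$ by Corollary~\ref{cor:R}. The fourth is $O(\gamma\|\phi_\eps-\phi\|_{H^1})$ by \eqref{eq:C3}, and the fifth is $O(\eps^2+d_\eps)$ by \eqref{eq:Beps}. The last is bounded by a multiple of
\[
\|\phi_\eps\|_3\|\nabla(\Theta-\mu)\|_2+\big(\|\phi_\eps-\phi\|_3+|\lambda_\eps-\lambda|\big)\|\nabla\mu\|_2 ,
\]
to which Lemma~\ref{lem:Phi} applies.

Next subtract the effective phase equation tested with $\Ee z$. With $\bm j=\phi\vu-m(\phi)\nabla\mu$,
\[
\fr_2(z)=(\partial_t(\Phi-\phi),z)-(\phi_\eps\vU-m(\phi_\eps)\nabla\Theta-\bm j,\nabla z)-\int_\Ke(\partial_t\phi\,\Ee z-\bm j\cdot\nabla\Ee z).
\]
Both $\partial_t\phi$ and $\bm j$ have $H^1(\Omega)$ norm $O(\gamma)$. By \eqref{eq:small}, the last integral is $O(\eps^3\gamma)\|z\|_{H^1}$. The flux difference in the middle term has $L^2$ norm at most a multiple of
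\[
\|\phi_\eps-\phi\|_6(\|\vU\|_3+\|\nabla\mu\|_3)+\|\vU-\vu\|_2+\|\nabla(\Theta-\mu)\|_2 .
\]
Lemma~\ref{lem:Phi} and \eqref{eq:C1} complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
By \eqref{eq:Theta}, the relative phase energy is
\[
\mathcal P=\mathcal F_\Oe(\phi_\eps)-\mathcal F_\Oe(\Phi)-(\Theta,\rho)=\tfrac12\|\nabla\rho\|_2^2+\int_\Oe\big(F(\phi_\eps)-F(\Phi)-F'(\Phi)\rho\big).
\]
We have $F''\ge-1$, and $\phi_\eps,\Phi$ are bounded in $L^\infty_tL^6_x$. Hence
\[
\mathcal E=\tfrac12\|\ve\|_2^2+\lambda_\eps\big(\mathcal P+\|\rho\|_2^2\big)
\]
is uniformly comparable to $\|\ve\|_2^2+\|\rho\|_{H^1}^2$.

The field $\vU$ lies in $C([0,T];\cV_\eps)\cap H^1(0,T;\cH_\eps)$, and $\Theta\in H^1(0,T;H^1(\Oe))$. By regularization in time, both are admissible tests in the microscopic equations. Thus
\[
\frac{\mathrm d}{\mathrm dt}(\vu_\eps,\vU)=(\vu_\eps,\partial_t\vU)+(\vu_\eps\otimes\vu_\eps,\nabla\vU)-(2\nu(\phi_\eps)D\vu_\eps,D\vU)+(\vf_\eps-\lambda_\eps\phi_\eps\nabla\mu_\eps,\vU)
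\]
and
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\big(\mathcal F_\Oe(\Phi)+(\Theta,\rho)\big)&=\langle\partial_t\phi_\eps,\Theta\rangle+(\partial_t\Theta,\rho)\\
&=(\phi_\eps\vu_\eps-m(\phi_\eps)\nabla\mu_\eps,\nabla\Theta)+(\zeta-3\Phi\rho^2-\rho^3,\partial_t\Phi).
\end{align*}
For the last equality we differentiated \eqref{eq:Theta} in time and tested with $\rho$. We then tested the difference of the two chemical-potential identities with $\partial_t\Phi$, and used $F'(\phi_\eps)-F'(\Phi)-F''(\Phi)\rho=3\Phi\rho^2+\rho^3$.

Integrate both identities in time. Subtract the first, and $\lambda_\eps$ times the second, from \eqref{eq:energy}. Then add $[\frac12\|\vU\|_2^2+\lambda_\eps\|\rho\|_2^2]_0^t$. The transport terms combine according to
\begin{align*}
-(\vu_\eps\otimes\vu_\eps,\nabla\vU)&=((\ve\cdot\nabla)\ve,\vU)+(\vU\otimes\vU,\nabla\ve),\\
\nabla\mu_\eps\cdot\vU-\vu_\eps\cdot\nabla\Theta&=\nabla\zeta\cdot\vU-\ve\cdot\nabla\Theta .
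\end{align*}
We obtain, for almost every $t$,
\begin{multline}\label{eq:rel}
\mathcal E(t)+\int_0^t\!\!\int_\Oe\big(2\nu(\phi_\eps)|D\ve|^2+\lambda_\eps m(\phi_\eps)|\nabla\zeta|^2\big)
\le\mathcal E(0)-\int_0^t\big(\fr_1(\ve)+\lambda_\eps\fr_2(\zeta)\big)\\
+\int_0^t\Big(((\ve\cdot\nabla)\ve,\vU)+\lambda_\eps(3\Phi\rho^2+\rho^3,\partial_t\Phi)+2\lambda_\eps\langle\partial_t\rho,\rho\rangle\Big).
\end{multline}

The identity $(\zeta,1)=(F'(\phi_\eps)-F'(\Phi),1)$ and the uniform Poincar\'e inequality give $\|\zeta\|_{H^1}\lesssim\|\nabla\zeta\|_2+\|\rho\|_{H^1}$. Moreover,
\begin{align*}
|((\ve\cdot\nabla)\ve,\vU)|&\le\|\ve\|_3\|\nabla\ve\|_2\|\vU\|_6\lesssim\|\ve\|_2^{1/2}\|\ve\|_{H^1}^{3/2},\\
|(3\Phi\rho^2+\rho^3,\partial_t\Phi)|&\lesssim(\|\Phi\|_6+\|\rho\|_6)\|\rho\|_6^2\|\partial_t\Phi\|_2\lesssim\gamma\|\rho\|_{H^1}^2,\\
|\langle\partial_t\rho,\rho\rangle|&\lesssim\big(\|\ve\|_{H^1}+\|\nabla\zeta\|_2+\|\fr_2\|_{H^1(\Oe)'}\big)\|\rho\|_{H^1},
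\end{align*}
where the last line uses \eqref{eq:err}. With Lemma~\ref{lem:r} and Young's inequality, \eqref{eq:rel} becomes
\[
\mathcal E(t)+\int_0^t\big(\|\ve\|_{H^1}^2+\|\zeta\|^2_{H^1}\big)\lesssim\mathcal E(0)+(\delta_\eps+d_\eps)^2+\int_0^t\gamma^2\mathcal E .
\]
By \eqref{eq:C1} and Lemma~\ref{lem:Phi}, $\mathcal E(0)\lesssim(\eps^2+d_\eps)^2$. Gronwall's lemma gives
\begin{equation}\label{eq:final}
\|\ve\|_{L^\infty_tL^2_x}+\|\ve\|_{L^2_tH^1_x}+\|\rho\|_{L^\infty(0,T;H^1(\Oe))}+\|\zeta\|_{L^2(0,T;H^1(\Oe))}\lesssim\delta_\eps+d_\eps .
\end{equation}
The theorem follows from \eqref{eq:C1} and Lemma~\ref{lem:Phi}. Passing from $\Oe$ to $\Omega$ in the scalar norms costs $O(\eps^3)$, by \eqref{eq:ext} and \eqref{eq:small}.\qed

\section{The first correction}\label{sec:expansion}
We prove Theorem~\ref{thm:expansion}. Norms are again over $\Omega$, and $\gamma,\ve,\rho$ are as in Section~\ref{sec:rate}.

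\emph{Uniqueness for \eqref{eq:lin}.} For a solution in the stated class, the equations give $\partial_t\vu_1\in L^2_t\cV'$ and $\partial_t\phi_1\in L^2_t(H^1)'$. Also
\[
\cL\phi_1=\mu_1+(1-F''(\phi))\phi_1\in L^2_tH^1_x,\qquad\|\nabla(\cL\phi_1-\mu_1)\|_2\lesssim\|\phi_1\|_{H^1}.
\]
We may therefore test with $\vu_1$ and $\cL\phi_1$. For the difference of two solutions, put $y=\|\vu_1\|_2^2+\|\phi_1\|_{H^1}^2$. Since $\phi$ is bounded and $\|\vu\|_\infty+\|\nabla\vu\|_3+\|\nabla\mu\|_3\lesssim\gamma$, we find
\[
y'+c\big(\|\nabla\vu_1\|_2^2+\|\nabla\mu_1\|_2^2\big)\le C\gamma\,y^{1/2}\big(\|\nabla\vu_1\|_2+\|\nabla\mu_1\|_2+y^{1/2}\big).
\]
Hence $y'\le C\gamma^2y$, so $y=0$ and then $\mu_1=0$.

\emph{Compactness.} By \eqref{eq:final}, $\eps^{-2}\ve$ is bounded in $L^\infty_t\cH\cap L^2_t\cV$, and $\eps^{-2}\Ee\rho$ is bounded in $L^\infty_tH^1_x$. We use fixed modes, as in \cite[Lemma~5.1]{PW}. For $\vpsi\in\cV$ and $z\in H^1(\Omega)$, the functions
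\[
t\mapsto\eps^{-2}(\ve,\Ce\vpsi)_\Oe,\qquad t\mapsto\eps^{-2}(\rho,z)_\Oe
\]
are bounded in $W^{1,1}(0,T)$ by \eqref{eq:err}, Lemma~\ref{lem:r} and \eqref{eq:final}. They are therefore precompact in $L^2(0,T)$. They differ uniformly by $o(1)$ from $\eps^{-2}(\ve,\vpsi)_\Omega$ and $\eps^{-2}(\Ee\rho,z)_\Omega$.

Now expand in Stokes and Neumann eigenfunctions of $\Omega$. Each coefficient is precompact, and the tails are uniformly small by the $L^2_tH^1_x$ bounds. So, along a subsequence,
\[
\eps^{-2}\ve\to\vu_1,\quad\eps^{-2}\Ee\rho\to\phi_1\quad\text{in }L^2(\Dt),\qquad\eps^{-2}(\mu_\eps-\mu)\weak\mu_1\quad\text{in }L^2_tH^1_x ,
\]
with limits in the stated class. We have $\vu_\eps-\vu=\ve+(\Ce\vu-\vu)$. Moreover, $\phi_\eps-\phi=\Ee\rho+O(\eps^3)$ in $L^\infty_tH^1_x$, by Lemma~\ref{lem:Phi}, \eqref{eq:ext} and \eqref{eq:small}. The two expansions and \eqref{eq:exact} now follow from \eqref{eq:C4} and dominated convergence in time. In particular, $\eps^{-2}(\vu_\eps-\vu)\weak\vu_1$ in $L^2(\Dt)$.

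\emph{Identification.} Take smooth tests, with $\vpsi\in\mathcal S_T$. Subtract the weak form of \eqref{eq:limit} from $\fD^1_\eps,\fD^2_\eps,\fD^3_\eps$ and divide by $\eps^2$. The data terms disappear because $d_\eps=o(\eps^2)$ and $|\Ke|^{1/2}\lesssim\eps^3$. As $\nu'$ and $m'$ are bounded and continuous,
\[
\frac{\nu(\phi_\eps)-\nu(\phi)}{\eps^2}\to\nu'(\phi)\phi_1,\qquad\frac{m(\phi_\eps)-m(\phi)}{\eps^2}\to m'(\phi)\phi_1\qquad\text{in }L^2(\Dt).
\]
Write the viscous difference as in \eqref{eq:viscdiff}. Use $F'(\phi_\eps)-F'(\phi)=(\phi_\eps^2+\phi_\eps\phi+\phi^2-1)(\phi_\eps-\phi)$, and split the other products in the usual way. Every term is then the product of a strongly and a weakly convergent sequence in $L^2(\Dt)$, and the limits are the linearized terms in \eqref{eq:lin}.

By Theorem~\ref{thm:weak}, the rescaled defects tend to $-c_*\int_\Dt\nu(\phi)\B^2\vu\cdot\vpsi$, $0$ and $0$. Hence $(\vu_1,\phi_1,\mu_1)$ solves \eqref{eq:lin}. By uniqueness, the whole family converges.

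\emph{Nonvanishing of $\phi_1$.} Suppose $\phi_1\equiv0$. Then $\mu_1=0$, and the phase equation reduces to $\vu_1\cdot\nabla\phi=0$. Since $\vu\in C([0,T];\cV)$, testing the momentum equation with $\vu_1$ gives $\frac{\mathrm d}{\mathrm dt}\|\vu_1\|_2^2\lesssim\|\vu_1\|_2^2+\|\vu_1\|_2$. Thus $\|\vu_1(t)\|_2\lesssim t$.

Test next with a fixed smooth compactly supported solenoidal field $\vpsi$, and move all derivatives off $\vu_1$. This gives
\[
(\vu_1(t),\vpsi)_\Omega=-c_*\int_0^t(\nu(\phi)\B^2\vu,\vpsi)_\Omega\,\mathrm ds+O(t^2).
\]
Hence $\vu_1(t)/t\weak-c_*\mathbb P(\nu(\phi^0)\B^2\vu^0)$ in $L^2$ as $t\downarrow0$. Since $\nabla\phi(t)\to\nabla\phi^0$ in $L^2$, we conclude that $\mathbb P(\nu(\phi^0)\B^2\vu^0)\cdot\nabla\phi^0=0$. This proves the last assertion.\qed

\appendix
\section{Strong solutions of the effective system}\label{app}
The estimates below are of a standard type; compare \cite{GMT} for constant mobility. We include them to cover the present coefficients.

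\begin{proposition}[Local existence]\label{prop:strong}
Let $\vu^0\in\cV$, $\vf\in L^2(\Dt)$ and $\phi^0\in H^3(\Omega)$ with $\partial_n\phi^0=0$. Then \eqref{eq:limit} has a unique strong solution on some interval $[0,T_0]$. The time $T_0>0$ depends on the data only through bounds for $\|\vu^0\|_{H^1}$, $\|\phi^0\|_{H^3}$ and $\|\vf\|_{L^2(\Dt)}$.
\end{proposition}
\begin{proof}
Use the Galerkin scheme of \cite[Appendix~A]{PW} on $\Omega$, with Stokes and Neumann eigenfunctions and with the Brinkman term added. We drop the index on the approximations. Thus $\mu=-\Delta\phi+P_nF'(\phi)$, where the spectral projection $P_n$ is a contraction on $L^2$, $H^1$ and $(H^1)'$. The energy identity bounds $\|\vu\|_2+\|\phi\|_{H^1}$, and hence the mean of $\mu$. Put
\[
y=1+\|\nabla\vu\|_2^2+\int_\Omega m(\phi)|\nabla\mu|^2 .
\]
Below, $\Psi$ denotes nondecreasing functions of $y$ that do not depend on $n$. As $\phi^0$ lies in the domain of $\cL^{3/2}$, $y(0)$ is bounded. Elliptic regularity, applied first in $H^2$ and then in $H^3$, gives $\|\phi\|_{H^3}\le\Psi$. In particular $\|\nabla\phi\|_\infty\le\Psi$.

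Let $s=\|\nabla\partial_t\phi\|_2$, and note that $\partial_t\phi$ has mean zero. Testing the phase equation with $\partial_t\phi$ and with $\Delta\mu$ gives
\[
\|\partial_t\phi\|_2^2\le\Psi s,\qquad\|\mu\|_{H^2}\le Cs+\Psi .
\]
Now test it with $\partial_t\mu=-\Delta\partial_t\phi+P_n(F''(\phi)\partial_t\phi)$. Since $F''\ge-1$ and $m$ is Lipschitz,
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\int_\Omega m(\phi)|\nabla\mu|^2+s^2
&\le\|\partial_t\phi\|_2^2+\|\vu\cdot\nabla\phi\|_{H^1}\|\partial_t\mu\|_{(H^1)'}+C\|\partial_t\phi\|_6\|\nabla\mu\|_2\|\nabla\mu\|_3\\
&\le\Psi\cdot(1+s^{3/2}).
\end{align*}

Test the momentum equation with $A\vu=-\Delta\vu+\nabla\tilde p$, where $A$ is the Stokes operator and $\tilde p$ has mean zero. The viscous term equals
\[
\int_\Omega\nu(\phi)|A\vu|^2+\int_\Omega\big(\tilde p\,\nabla\nu(\phi)-2D\vu\,\nabla\nu(\phi)\big)\cdot A\vu .
\]
The map $\vu\mapsto\tilde p$ is bounded from $\cV\cap H^2$ to $H^1$, and so is compact into $L^2$. Hence $\|\tilde p\|_2\le\tau\|A\vu\|_2+C_\tau\|\vu\|_2$ for every $\tau>0$. Also $\|(\vu\cdot\nabla)\vu\|_2\le\Psi\cdot(1+\|A\vu\|_2^{1/2})$, and the capillary and Brinkman forces have $L^2$ norm at most $\Psi$. Choosing $\tau$ in terms of $y$ and using Young's inequality, we arrive at
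\[
y'+c\big(\|A\vu\|_2^2+s^2\big)\le\Psi(y)+C\|\vf\|_2^2 .
\]

Let $R=\sup_ny(0)+C\|\vf\|^2_{L^2(\Dt)}+2$. Then $y\le R$ up to the time $T_0=\min\{T,1/\Psi(R)\}$. This bounds $\vu$ and $\mu$ in $L^2_tH^2_x$, and $\phi$ in $L^\infty_tH^3_x\cap H^1_tH^1_x$. The momentum equation then bounds $\partial_t\vu$ in $L^2_tL^2_x$. The Aubin--Lions lemma yields a strong solution in the limit.

For uniqueness, take microscopic solutions with the data of Remark~\ref{rem:data}. By Theorem~\ref{thm:rate}, they converge to every strong solution with the given data.
\end{proof}

\end{document}
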